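# Short proofs of Kurka's theorems on subspaces of $c_0$ and the Schur property

Claude

*Autonomous unpublished manuscript*

**Abstract.** Kurka proved that the separable Banach spaces which embed into $c_0$ form a complete analytic class, and that the Schur and Dunford–Pettis properties are $\mathbf\Pi^1_2$-complete. We give short proofs of both theorems from textbook facts. An explicit series of norms replaces the Tsirelson-type spaces of the original proofs.

## 1. Introduction

Scalars are real. Let $\mathrm{SB}$ be the standard Borel space of closed linear subspaces of $C[0,1]$. Its Effros Borel structure is generated by the sets $\{X:X\cap U\neq\emptyset\}$ with $U$ open. A subset of $\mathrm{SB}$ is *$\Gamma$-complete* if it belongs to $\Gamma$ and every $\Gamma$ subset of a standard Borel space is its preimage under a Borel map.

We reprove the two main theorems of [K1] in full.

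**Theorem A (Kurka).** *The class of spaces in $\mathrm{SB}$ that embed isomorphically into $c_0$ is complete analytic. In particular, it is not Borel.*

**Theorem B (Kurka).** *The classes of spaces in $\mathrm{SB}$ with the Schur property and with the Dunford–Pettis property are both $\mathbf\Pi^1_2$-complete. In particular, they are not $\mathbf\Sigma^1_2$.*

A space has the *Schur property* if its weakly null sequences are norm null. It has the *Dunford–Pettis property* if every weakly compact operator on it sends weakly null sequences to norm null sequences. The first property implies the second.

### Previous proofs

Theorem A answered a question of Godefroy, and Theorem B answered two questions of Braga [Br]. The upper bounds for subspaces of $c_0$ and for the Schur property go back to [Bo] and [Br].

The simplest earlier proofs I know are those in [K1]. Kurka [K2] later proved that the isomorphism class of $c_0$ is also complete analytic. His construction gives a second proof of Theorem A, but it adds a Bourgain–Delbaen construction to the tools used for that theorem in [K1].

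### What is new

The theorems are Kurka's. The contribution here is to replace each substantial ingredient of their proofs by a short direct argument.

| Step | In [K1] | Here |
|---|---|---|
| The spaces | Tsirelson-type spaces of Argyros and Deliyanni | The series (1) |
| Non-embedding into $c_0$ | Bounded completeness of the basis, quoted from the proof of [AD, Proposition 1.1] | One averaging argument (Lemma 1) |
| Borel coding | The Gurariy space, the Kubiś–Solecki extension lemma, and a recursive Borel choice of almost isometries | The formula (4) |
| Schur property | Duals of tree spaces, a quoted shrinking-basis theorem, a limit measure, Jankov–von Neumann uniformization, Lusin's measurability theorem, and a two-case analysis | A convergent subsequence in the Cantor set and a gliding hump (Proposition 5) |

The main idea is to *add* the iterated norms instead of passing to a fixed point, as Tsirelson's construction does. Each summand can then be treated separately, by ordinary induction. Reflexivity, shrinking bases and boundedly complete bases are never needed.

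I keep three ideas from [K1]: compact families of sets as parameters, the use of an infinite member to produce a $c_0$-sum, and the binary tree as index set for Theorem B. The recursion in (1) is modelled on [FJ] and [AD]. The averaging step in Lemma 1 is Pták's lemma [P] with its usual functional-analytic proof, iterated in the spirit of [AMT]. That step also appears in [K2, Section 3], where it is deduced from [AD].

### Notation and standard facts

Let $\mathbb N=\{0,1,\dots\}$ and $\Delta=\{0,1\}^{\mathbb N}$. We write $2^{\mathbb N}$ for the same compact space when its points are viewed as subsets of $\mathbb N$. For a vector $y$ and a set $E$ of coordinates, put $Ey=\mathbf 1_E\cdot y$. A *probability vector* is a nonnegative, finitely supported vector with sum $1$.

By a *lattice norm* on $c_{00}$ we mean a norm $r$ such that $r(e_n)=1$ for all $n$ and $r(x)\le r(y)$ whenever $|x|\le|y|$. Its dual
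$$r^*(x)=\sup\{\langle x,y\rangle:y\in c_{00},\ r(y)\le1\}$$
is again a lattice norm. The supremum may be restricted to vectors $y$ supported in $\operatorname{supp}x$, so $r^{**}=r$ by finite-dimensional duality.

We use the following facts repeatedly (see [AK]).

* **(F1)** (Mazur) A sequence is weakly null if and only if each of its subsequences has convex combinations of arbitrarily small norm.
* **(F2)** (Dominated convergence) For compact metrizable $K$, every bounded, pointwise null sequence in $C(K)$ is weakly null.
* **(F3)** (Gliding hump) In the completion of $c_{00}$ under a lattice norm, every weakly null sequence has a subsequence $(x_j)$ such that $\sum_j\|x_j-u_j\|<\infty$ for some disjointly supported $u_j\in c_{00}$.

The descriptive set theory we use is in [Ke]. In particular, we fix Borel maps $d_i:\mathrm{SB}\to C[0,1]$ such that $\{d_i(X):i\in\mathbb N\}$ is a dense subset of $X$ for every $X$ [Ke, 12.13]. Every standard Borel space is Borel isomorphic to a Borel subset of $\Delta$. To prove hardness, it therefore suffices to reduce subsets of $\Delta$.

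## 2. The norm

A set $M\subseteq\mathbb N$ cuts $\mathbb N$ into intervals whose left endpoints are the elements of $M\cup\{0\}$. Call this partition $\mathcal I(M)$. If $M$ is infinite, all its intervals are finite.

Given a nonempty compact family $\mathcal M\subseteq2^{\mathbb N}$, define for $y\in c_{00}$
$$
p_1(y)=\|y\|_{\ell_2},\qquad
p_{k+1}(y)=\sup_{M\in\mathcal M}\sum_{I\in\mathcal I(M)}p_k(Iy),\qquad
p(y)=\sum_{k\ge1}2^{-k}p_k(y).
\tag{1}
$$
By induction and the triangle inequality, these are lattice norms and
$$\|\cdot\|_{\ell_2}=p_1\le p_2\le\dots\le\|\cdot\|_{\ell_1}.$$
Let $X_{\mathcal M}$ be the completion of $(c_{00},p^*)$.

**Lemma 1.** *Suppose that all members of $\mathcal M$ are finite. Then every infinite $N\subseteq\mathbb N$ supports probability vectors of arbitrarily small $p$-norm.*

*Proof.* A probability vector $y$ satisfies $p(y)\le p_k(y)+2^{-k}$. It is thus enough to prove the assertion for each $p_k$. For $k=1$, take uniform averages.

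Assume the assertion for $p_k$ and let $\varepsilon>0$. Apply it to tails of $N$. This gives pairwise disjoint finite intervals $J_1,J_2,\dots$ and probability vectors $y_n$ supported in $N\cap J_n$ with $p_k(y_n)\le\varepsilon$.

For $M\in\mathcal M$, put $g_n(M)=1$ if $M$ meets $J_n$, and $g_n(M)=0$ otherwise. If $g_n(M)=0$, then $J_n$ lies in a single interval of $\mathcal I(M)$. If $g_n(M)=1$, we use $p_k\le\|\cdot\|_{\ell_1}$. In both cases,
$$\sum_{I\in\mathcal I(M)}p_k(Iy_n)\le\varepsilon+g_n(M).\tag{2}$$

The functions $g_n$ are continuous on $\mathcal M$. They tend to $0$ pointwise because each $M$ is finite. By (F2) and (F1), some convex combination satisfies $\sum_na_ng_n\le\varepsilon$ on $\mathcal M$. By (2), the probability vector $y=\sum_na_ny_n$ has $p_{k+1}(y)\le2\varepsilon$. ∎

**Proposition 2.** *The space $X_{\mathcal M}$ embeds into $c_0$ if and only if $\mathcal M$ has an infinite member.*

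*Proof.* Suppose that $M\in\mathcal M$ is infinite, and let $I$ range over $\mathcal I(M)$. Shifting the index in (1) gives
$$\sum_Ip(Iy)\le\sum_{k\ge1}2^{-k}p_{k+1}(y)\le2p(y).$$
Since $\langle x,y\rangle\le\sum_Ip^*(Ix)\,p(Iy)$, it follows that
$$\max_Ip^*(Ix)\le p^*(x)\le2\max_Ip^*(Ix)\qquad(x\in c_{00}).\tag{3}$$
Thus $X_{\mathcal M}$ is isomorphic to the $c_0$-sum of the finite-dimensional spaces $(\mathbb R^I,p^*)$. Each of these embeds into some $\ell_\infty^d$ with distortion at most $2$, by evaluation on a finite $\frac12$-net of its dual ball. Hence $X_{\mathcal M}$ embeds into $c_0$.

Conversely, let $T:X_{\mathcal M}\to c_0$ be an isomorphic embedding. Since $p^*\le\|\cdot\|_{\ell_2}$, the sequence $(e_n)$ is weakly null in $X_{\mathcal M}$. Apply (F3) to $(Te_n)$ in $c_0$. We obtain an infinite set $N$ such that the sums $\sum_{n\in F}Te_n$, for finite $F\subseteq N$, are uniformly bounded. So there is a constant $C$ with $p^*(\mathbf 1_F)\le C$ for all such $F$. Every probability vector $y$ supported in $N$ then satisfies
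$$1=\langle\mathbf 1_{\operatorname{supp}y},y\rangle\le C\,p(y).$$
By Lemma 1, $\mathcal M$ has an infinite member. ∎

## 3. Proof of Theorem A

The next lemma is the classical observation behind Hurewicz's theorem. A family of sets is *hereditary* if it is closed under taking subsets.

**Lemma 3.** *Let $A$ be an analytic subset of a compact metrizable space $Z$. There is a compact $K\subseteq Z\times2^{\mathbb N}$, with nonempty hereditary sections $K_z$, such that $z\in A$ if and only if $K_z$ has an infinite member.*

*Proof.* The space $\mathcal N$ of infinite subsets of $\mathbb N$ is homeomorphic to $\mathbb N^{\mathbb N}$. So $A$ is the projection of a relatively closed set $F\subseteq Z\times\mathcal N$ [Ke, 14.3]. Its closure in $Z\times2^{\mathbb N}$ satisfies $\overline F\cap(Z\times\mathcal N)=F$. Take
$$K=(Z\times\{\emptyset\})\cup\{(z,M):M\subseteq M'\text{ for some }M'\text{ with }(z,M')\in\overline F\}.$$
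This set is compact because inclusion is a closed relation on $2^{\mathbb N}$. ∎

Call a family $(r_z)_{z\in\Delta}$ of lattice norms *finitely determined* if, for each $n$, the restriction of $r_z$ to vectors supported in $[0,n]$ is constant on the cells of some finite Borel partition of $\Delta$. The dual family $(r_z^*)$ is then finitely determined too.

**Lemma 4.** *If $(r_z)$ is finitely determined, there is a Borel map $S:\Delta\to\mathrm{SB}$ such that $S(z)$ is isomorphic to the completion of $(c_{00},r_z)$ for every $z$.*

*Proof.* Let $Q=[-1,1]^{\mathbb N}$. By the Banach–Mazur theorem, we may regard $C(Q)$ as a subspace of $C[0,1]$. Fix a continuous $\varphi:[0,\infty)\to[0,1]$ equal to $1$ on $[0,1]$ and to $0$ on $[2,\infty)$. Define $f_n^z\in C(Q)$ by
$$f_n^z(a)=a_n\,\varphi\big(r_z^*(a_0,\dots,a_n,0,0,\dots)\big).\tag{4}$$
We claim that
$$r_z(x)\le\Big\|\sum_nx_nf_n^z\Big\|_{C(Q)}\le2r_z(x)\qquad(x\in c_{00}).$$

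If $a\in c_{00}$ and $r_z^*(a)\le1$, then $a\in Q$ and $f_n^z(a)=a_n$ for all $n$. This gives the left inequality.

For the right inequality, fix $a\in Q$ at which the sum is nonzero. Let $m$ be the largest index with $x_mf_m^z(a)\ne0$. Then $r_z^*(a_0,\dots,a_m,0,\dots)<2$, so
$$\Big|\sum_nx_nf_n^z(a)\Big|\le\sum_{n\le m}|x_n||a_n|\le2r_z(x).$$

Put $S(z)=\overline{\operatorname{span}}\{f_n^z:n\in\mathbb N\}$. Each map $z\mapsto f_n^z$ is constant on the cells of a finite Borel partition. Moreover, $S(z)$ meets an open set $U$ exactly when some rational linear combination of the $f_n^z$ lies in $U$. Hence $S$ is Borel. ∎

*Proof of Theorem A.* A space $X\in\mathrm{SB}$ embeds into $c_0$ if and only if there are $(u_i)\in c_0^{\mathbb N}$ and $C\in\mathbb N$ such that
$$\Big\|\sum_ia_id_i(X)\Big\|\le\Big\|\sum_ia_iu_i\Big\|\le C\Big\|\sum_ia_id_i(X)\Big\|$$
for all rational $a\in c_{00}$. So the class is analytic.

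Let $A\subseteq\Delta$ be analytic. Take $K$ from Lemma 3, and let $p^z$ be the norm (1) for the family $K_z$. On vectors supported in $[0,n]$, this norm depends only on the finite set
$$\{M\cap[0,n]:M\in K_z\}.$$
The set of $z$ for which a given subset of $[0,n]$ occurs here is a projection of a compact set, hence closed. Thus $(p^z)$ is finitely determined.

Lemma 4, applied to the dual norms, gives a Borel map $S$ with $S(z)$ isomorphic to $X_{K_z}$. By Proposition 2, $S(z)$ embeds into $c_0$ if and only if $z\in A$. ∎

## 4. Proof of Theorem B

We repeat the construction on the binary tree $D=\{0,1\}^{<\mathbb N}$. The *level* $|t|$ of $t\in D$ is its length, and $\sigma|m$ is the initial segment of $\sigma\in\Delta$ of length $m$. For $m\in\mathbb N$ and an interval $I\subseteq\mathbb N$, put
$$D(\sigma,m)=\{t\in D:t\supseteq\sigma|m\},\qquad E(\sigma,I)=\{t\in D(\sigma,\min I):|t|\in I\}.$$

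Let $L\subseteq\Delta\times2^{\mathbb N}$ be compact, with nonempty hereditary sections $L_\sigma$. For $y\in c_{00}(D)$, define
$$
q_1(y)=\sup_{\sigma\in\Delta}\Big(\sum_ny(\sigma|n)^2\Big)^{1/2},\qquad
q_{k+1}(y)=\sup_{(\sigma,M)\in L}\sum_{I\in\mathcal I(M)}q_k\big(E(\sigma,I)y\big),
\tag{5}
$$
and put $q=\sum_{k\ge1}2^{-k}q_k$. Taking $M=\emptyset$ shows that $q_k\le q_{k+1}$. The sets $E(\sigma,I)$ in each sum are disjoint, so $q_k\le\|\cdot\|_{\ell_1}$. All the $q_k$, and $q$, are lattice norms. Let $Y_L$ be the completion of $(c_{00}(D),q)$.

**Proposition 5.**

(a) *If some section $L_\tau$ has no infinite member, then $Y_L$ fails the Dunford–Pettis property.*

(b) *If every section $L_\sigma$ has an infinite member, then $Y_L$ has the Schur property.*

*Proof of (a).* For $(\sigma,M)\in L$, put
$$M'=\{m\in M:\sigma|m=\tau|m\}.$$
This set depends continuously on $(\sigma,M)$. It is finite: this is clear if $\sigma\neq\tau$, and it is the hypothesis if $\sigma=\tau$. So the sets $M'$ form a compact family $\mathcal M$ of finite sets. Let $p_k$ and $p$ be its norms (1).

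Identify a vector $y$ supported on $\{\tau|n:n\in\mathbb N\}$ with the sequence $(y(\tau|n))_n$. We claim that $q_k(y)\le p_k(y)$ for all such $y$. For $k=1$ there is equality.

For the inductive step, let $(\sigma,M)\in L$ and $I\in\mathcal I(M)$. If $\min I\notin M'\cup\{0\}$, then $E(\sigma,I)y=0$. Otherwise $E(\sigma,I)y=Iy$, and $I$ is contained in the interval of $\mathcal I(M')$ with the same left endpoint. Therefore
$$\sum_{I\in\mathcal I(M)}q_k(E(\sigma,I)y)\le\sum_{I'\in\mathcal I(M')}p_k(I'y)\le p_{k+1}(y).$$

This proves the claim, so $q(y)\le p(y)$. By Lemma 1 and (F1), the sequence $(e_{\tau|n})_n$ is weakly null in $Y_L$.

The map $y\mapsto(y(\tau|n))_n$ extends to a bounded operator $Y_L\to\ell_2$, because $q\ge q_1$. This operator is weakly compact, and it sends $(e_{\tau|n})$ to the unit vector basis of $\ell_2$. So the Dunford–Pettis property fails.

*Proof of (b).* Suppose that the Schur property fails. By (F3), there is a weakly null sequence of disjointly supported vectors $y_n\in c_{00}(D)$ with $q(y_n)=1$. Each level of $D$ is finite, so the lowest level of $\operatorname{supp}y_n$ tends to infinity.

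*Step 1: $q_k(y_n)\to0$ for every $k$.*

Otherwise, take the least $k$ for which this fails. Passing to a subsequence, assume that $q_k(y_n)>2\varepsilon>0$ for all $n$. Choose $\sigma_n$, and also $M_n$ if $k>1$, witnessing this inequality in (5). Passing to a further subsequence, assume that $\sigma_n\to\sigma$. We claim that for every $m$,
$$q_k\big(D(\sigma,m)y_n\big)>\varepsilon\quad\text{for all large }n.\tag{6}$$

For large $n$, we have $\sigma_n|m=\sigma|m$, and $y_n$ vanishes on all levels less than $m$. If $k=1$, then $y_n$ and $D(\sigma,m)y_n$ agree along $\sigma_n$, which gives (6).

If $k>1$, then $E(\sigma_n,I)\subseteq D(\sigma,m)$ whenever $\min I\ge m$. At most $m$ intervals of $\mathcal I(M_n)$ have $\min I<m$. Hence
$$q_k\big(D(\sigma,m)y_n\big)\ge2\varepsilon-m\,q_{k-1}(y_n).$$
By minimality of $k$, the last term tends to $0$, and (6) follows.

Now take an infinite $M\in L_\sigma$. Using (6), choose alternately $m_1<m_2<\cdots$ in $M$ and $n_1<n_2<\cdots$ so that

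* $y_{n_j}$ is supported on levels in $I_j=[m_j,m_{j+1})$, and
* $q_k\big(D(\sigma,m_j)y_{n_j}\big)>\varepsilon$.

By heredity, $\{m_1,m_2,\dots\}\in L_\sigma$. Every convex combination $y=\sum_ja_jy_{n_j}$ therefore satisfies
$$2^{k+1}q(y)\ge q_{k+1}(y)\ge\sum_jq_k\big(E(\sigma,I_j)y\big)=\sum_ja_j\,q_k\big(D(\sigma,m_j)y_{n_j}\big)>\varepsilon.$$
This contradicts (F1) and completes Step 1.

*Step 2: conclusion.*

By Step 1, the vectors $(2^{-k}q_k(y_n))_{k\ge1}$, which have norm one in $\ell_1$, tend to $0$ coordinatewise. Passing to a subsequence, we find pairwise disjoint finite sets $H_n$ with
$$\sum_{k\in H_n}2^{-k}q_k(y_n)\ge\tfrac12.$$
Let $y=\sum_na_ny_n$ be a convex combination. The supports are disjoint, so $q_k(y)\ge a_nq_k(y_n)$ for all $k$ and $n$. Thus
$$q(y)\ge\sum_n\sum_{k\in H_n}2^{-k}a_nq_k(y_n)\ge\tfrac12,$$
which contradicts (F1). ∎

*Proof of Theorem B.*

**Hardness.** Let $P\subseteq\Delta$ be $\mathbf\Pi^1_2$. Write
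$$P=\{z:(z,\sigma)\in A\text{ for all }\sigma\in\Delta\}$$
with $A\subseteq\Delta^2$ analytic. Apply Lemma 3 to $A$, and put
$$L(z)=\{(\sigma,M):((z,\sigma),M)\in K\}.$$

On vectors supported on levels at most $n$, the norm of $Y_{L(z)}$ depends only on the finite set
$$\{(\sigma|n,\,M\cap[0,n]):(\sigma,M)\in L(z)\}.$$
As before, each possible pair occurs for a closed set of parameters $z$. After enumerating $D$, we thus have a finitely determined family of norms. Lemma 4 gives a Borel map $S$ with $S(z)$ isomorphic to $Y_{L(z)}$. By Proposition 5, $S(z)$ has both properties if $z\in P$, and neither if $z\notin P$.

**Upper bounds.** By (F1), a sequence $(x_n)$ is weakly null exactly when the following holds:

> For every infinite $N\subseteq\mathbb N$ and every $j$, some rational probability vector $a$ supported in $N$ satisfies $\|\sum_na_nx_n\|<2^{-j}$.

This is a coanalytic condition on $(x_n)\in C[0,1]^{\mathbb N}$. The relation $x\in X$ is Borel, since it means $\inf_i\|x-d_i(X)\|=0$. Failure of the Schur property asserts the existence of a weakly null sequence in $X$ that is not norm null. It is therefore $\mathbf\Sigma^1_2$.

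By Grothendieck's characterization [AK, Section 5.4], $X$ fails the Dunford–Pettis property if and only if there are weakly null sequences $(x_n)$ in $X$ and $(x_n^*)$ in $X^*$ with $x_n^*(x_n)\not\to0$. By scaling and the Hahn–Banach theorem, we may take $x_n^*=\mu_n|_X$, with $\mu_n$ in the weak\* compact metrizable unit ball $B$ of $C[0,1]^*$.

Evaluation is continuous on $B\times C[0,1]$, and so
$$\|\mu|_X\|=\sup_i\frac{|\mu(d_i(X))|}{\max\{1,\|d_i(X)\|\}}$$
is a Borel function of $(\mu,X)$. The criterion above now shows that weak nullity of $(\mu_n|_X)$ in $X^*$ is a coanalytic condition on $(X,(\mu_n))$. Hence failure of the Dunford–Pettis property is also $\mathbf\Sigma^1_2$. ∎
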